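# A short proof of the $n^{\mathrm{polylog}(h)}$ isomorphism test for graphs excluding a topological subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuen proved that isomorphism of $n$-vertex graphs excluding some $h$-vertex graph as a topological subgraph can be tested in time $n^{\mathrm{polylog}(h)}$. Most of his proof is spent on finding a canonical vertex set from which to decompose the graph, by an analysis of the 3-dimensional Weisfeiler–Leman algorithm. We replace this part with a one-page argument: run colour refinement from the vertices of small degree, and where it gets stuck, cut off the minimal sides of the separators that stopped it. We give the whole proof, starting from three earlier theorems that the original proof also uses.

## 1. Introduction

We prove the main theorem of [16] in its full form (Theorems 1.1 and 6.1 there).

**Theorem 1 (Neuen).** *There are a constant $c$ and a deterministic algorithm with the following property. Given $h\ge2$ and vertex-coloured graphs $G_1,G_2$ on $n$ vertices, it runs in time $n^{O((\log h)^c)}$ and either decides whether $G_1\cong G_2$ or correctly reports that $G_1$ contains a subdivision of $K_h$.*

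A graph that excludes some $h$-vertex graph as a topological subgraph has no $K_h$-subdivision, so for such graphs the algorithm decides isomorphism. If $h$ is not given, try $h=2,3,\dots$ in turn.

**Previous work.** Polynomial-time tests were found by Luks [14] for bounded degree, by Ponomarenko [18] for excluded minors, and by Grohe and Marx [5] for excluded topological subgraphs. After Babai's quasipolynomial algorithm [1], the exponent was made polylogarithmic in the degree [6], the treewidth [20], the genus [15], and the order of an excluded minor [8]. Theorem 1 contains these results. A recent preprint [9] announces the bound $n^{O(\log d)}$ for maximum degree $d$, which does not cover Theorem 1. To my knowledge, [16] is the only existing proof.

That proof uses a closure operator based on colour refinement, and has three parts.

1. Every component outside a closure has fewer than $h$ neighbours. This is quoted from [8].
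2. There is a canonical nonempty set that lies in the closure of each of its vertices.
3. A group-theoretic dynamic program runs along the resulting decomposition.

Part 2 is the main difficulty and fills the long Section 4 of [16]. It uses 3-dimensional Weisfeiler–Leman, an auxiliary "closure graph", and the construction of a dense system of disjoint paths, with separate arguments for odd and even lengths.

**What is new.** Lemma 3 and Proposition 4 replace Part 2. The key observation is that the neighbours of a component outside a closure are pairwise highly connected. Hence the separators at which closures stop cannot cross, and their minimal sides can all be removed at once. The torso of what remains is sparse, so it has a vertex of small degree from which to try again.

The proof needs only ordinary colour refinement. The statement about Weisfeiler–Leman colour classes in [16, Theorem 1.2] is neither used nor reproved. We also give full proofs of Parts 1 and 3, so the results we quote are a proper subset of those quoted in [16]. As a by-product, the bound $O(h^5)$ in Neuen's structure theorem for automorphism groups becomes $O(h^3)$ (Corollary 7).

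**Sources of ideas.** The closure operator comes from [17, 15, 8]. The size bound in Lemma 2, and the strategy of proving it by packing trees, are from [8, Theorem 4.1]. Our tight sets are the small cliques of the so-called improved graph. Decomposition along clique separators is classical (see [11]), and is applied to the improved graph in [12, 4, 7, 13]. The treewidth algorithms [12, 7] also start from a vertex of small degree. Lemma 3 is a standard sampling argument in the style of [3]. Section 5 follows the design of [7, 20, 15, 8], and Lemma 6 is essentially [15, Lemma 5.2].

## 2. Conventions and quoted results

Graphs are finite and simple. We identify components with their vertex sets, and connected sets are nonempty. We write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$. A set $K$ *separates* $u$ and $v$ in $G$ if they lie in different components of $G-K$. A construction is *canonical* if it commutes with isomorphisms.

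**Fact A** (Bollobás–Thomason [2], Komlós–Szemerédi [10]). *There is an integer $c_0\ge1$ such that every graph $F$ with no $K_h$-subdivision has at most $c_0h^2|V(F)|$ edges.*

Fix $h\ge2$ and put
$$t=7c_0h^3 .$$

The other two results are needed only from Section 5 on. Let $\widehat\Gamma_t$ be the class of finite groups whose composition factors all embed in $S_t$. It contains $S_t$ and is closed under subgroups, quotients and extensions [14].

A *coset* from $\Omega$ to $\Omega'$ is either the empty set or a set $f\Gamma=\{f\circ\gamma:\gamma\in\Gamma\}$, where $f:\Omega\to\Omega'$ is a bijection and $\Gamma\le\operatorname{Sym}(\Omega)$. It is a *$t$-coset* if it is empty or $\Gamma\in\widehat\Gamma_t$. We store $f$ and generators of $\Gamma$, keeping their number polynomial by the Schreier–Sims algorithm [19]. A *labelling coset* of $S$ is a nonempty coset from $S$ to $\{1,\dots,|S|\}$. Below, $c$ is an absolute constant.

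**Fact B** (hypergraph isomorphism; Neuen [15, Theorem 1.1]). *Given a $t$-coset $\Phi$ from $\Omega$ to $\Omega'$ and families $\mathcal E\subseteq2^\Omega$, $\mathcal E'\subseteq 2^{\Omega'}$ of at most $m$ sets each, one can compute the $t$-coset $\{f\in\Phi:f(\mathcal E)=\mathcal E'\}$ in time $(|\Omega|+m)^{O((\log t)^c)}$.*

**Fact C** (multiple-coset isomorphism; Wiebking [20, Corollary 8]). *Let $|S|=|S'|\le h$, and let $\mathcal L,\mathcal L'$ be coloured sets of at most $m$ labelling cosets of $S$ and $S'$, respectively. Consider the bijections $f:S\to S'$ for which $\Lambda\mapsto\Lambda\circ f^{-1}$ is a colour-preserving bijection $\mathcal L\to\mathcal L'$. They form a coset, computable in time $(|S|+m)^{O((\log h)^c)}$.*

## 3. Closures stop at tight sets

Fix a graph $G$. A vertex set $S$ is **tight** if $|S|<h$ and no set of fewer than $h$ vertices separates two vertices of $S$ in $G$. Subsets of tight sets are tight. A **piece** is a connected set $Z$ such that $N(Z)$ is tight. For example, every component of $G$ is a piece.

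Let $G_Z$ be the graph $G[Z\cup N(Z)]$ with $N(Z)$ turned into a clique. It has two immediate properties.

* The edges with an end in $Z$ are the same in $G_Z$ and in $G$. In particular, subsets of $Z$ have the same neighbourhood in both graphs.
* A set that separates two vertices in $G_Z$ also separates them in $G$. Indeed, a path of $G$ can leave and re-enter $V(G_Z)$ only through the clique $N(Z)$.

**The closure.** Let $F$ be a graph and $X\subseteq V(F)$. Start with the partition whose cells are $X$ and $V(F)\setminus X$, omitting an empty cell. The *signature* of a vertex consists of its cell and its number of neighbours in each cell. One *round* partitions the vertices by signature and then breaks every class of size at most $t$ into singletons.

After $|V(F)|$ rounds the partition no longer changes. The **closure** $\operatorname{cl}_F(X)$ is the union of its singleton cells. All other cells have more than $t$ vertices, and the bipartite graph between any two cells is biregular. If $|X|\le t$, then $X\subseteq\operatorname{cl}_F(X)$.

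**Lemma 2.** *Let $Z$ be a piece, let $N(Z)\subseteq X\subseteq V(G_Z)$ with $|X|\le t$, and let $Y$ be a component of $G_Z-\operatorname{cl}_{G_Z}(X)$, so that $Y\subseteq Z$. If $|N(Y)|\ge h$, then $G$ contains a $K_h$-subdivision. Otherwise $Y$ is a piece.*

*Proof.* We may assume $N(Y)\neq\emptyset$. Choose $S\subseteq N(Y)$ with $|S|=\min(h,|N(Y)|)$. It suffices to find $h^2$ disjoint connected subsets of $Z\setminus S$, each containing a neighbour of every vertex of $S$. If $|S|=h$, we then join each pair in $S$ through its own subset and obtain a $K_h$-subdivision. Otherwise $S=N(Y)$ is tight, since fewer than $h$ vertices cannot meet all the subsets.

Consider the final partition. For $s\in S$, let $C_s$ be the cell of a neighbour of $s$ in $Y$. Since $\{s\}$ is a cell, $s$ is adjacent to all of $C_s$. Call two cells adjacent if an edge joins them. The cells meeting $Y$ form a connected graph. Each of them has more than $t$ vertices and lies in $Z\setminus S$.

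Let $T$ be a minimal tree in this graph that contains every $C_s$. A *copy* of a subtree of $T$ is a choice of one vertex from each of its cells such that cells adjacent in $T$ receive adjacent vertices. We need $h^2$ disjoint copies of $T$. This is trivial if $T$ is a single cell, so assume it is not.

*Mark* the cells $C_s$ and the cells of degree at least 3 in $T$. Every leaf is some $C_s$, so the marked cells cut $T$ into fewer than $2h$ paths, called *segments*. Suppose we have $k$ disjoint copies of $T$, where $0\le k<h^2$, and call their vertices *old*. We construct $k+1$ disjoint copies.

For a segment with end cells $C,C'$, call $(x,y)\in C\times C'$ *addable* if the segment has $k+1$ disjoint copies whose ends are $x$, $y$ and the old vertices of $C\cup C'$.

**Claim.** *If $P\subseteq C$ and $Q\subseteq C'$ satisfy $|P|/|C|+|Q|/|C'|>1+k/t$, then $P\times Q$ contains an addable pair.*

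Keep only the edges between consecutive cells of the segment, and direct them towards $C'$. By biregularity, a random directed walk from a uniformly random vertex of $C$ is uniformly distributed in each cell. It therefore meets any fixed set of at most $k$ vertices with probability at most $k/t$. So with positive probability it starts in $P$, ends in $Q$, and avoids that set.

Let $O,O'$ be the sets of old vertices in $C,C'$. By Menger's theorem there are $k+1$ disjoint directed paths from $O\cup P$ to $O'\cup Q$. Hence the $k$ old paths, viewed as a flow with unit vertex capacities, have an augmenting path. Augmenting keeps every source and sink already in use and adds one of each. This proves the claim.

Root $T$ at a marked cell. Working upwards, call a vertex $x$ of a marked cell $C$ *good* if, for every segment going down from $C$ to some $C'$, there is a good $y\in C'$ with $(x,y)$ addable. Let $\beta(C)$ be the fraction of vertices of $C$ that are not good.

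Apply the claim with $Q$ the set of good vertices of $C'$. It shows that one segment disqualifies at most a fraction $\beta(C')+k/t$ of $C$. By induction, $\beta(C)$ is at most $k/t$ times the number of segments below $C$. At the root this is less than $2h^3/t<1$.

Choose a good vertex in the root and proceed downwards. This gives one new vertex in each marked cell, with an addable pair for every segment. In each segment take the corresponding $k+1$ paths. They agree on the marked cells and $T$ is a tree, so together they form $k+1$ disjoint copies of $T$. ∎

## 4. Finding a canonical core

A **core** of a piece $Z$ is a nonempty set $A\subseteq Z$ such that all components of $G[Z\setminus A]$ are pieces. These components are the **children** of $A$. The set $Z$ itself is a core, with no children.

The **torso** of $A$ is the graph $H$ on $A$ in which two vertices are adjacent if they are adjacent in $G$ or lie in the neighbourhood of the same child. For $a\in A$ put
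$$X_a=N(Z)\cup\{a\}\cup N_H(a).$$
We call $X_a$ a **seed** of $A$ if $|X_a|\le t$.

**Lemma 3.** *If $G$ has no $K_h$-subdivision, then every core has a seed.*

*Proof.* Select each vertex of $A$ independently with probability $1/h$. Form a graph $H'$ on the selected vertices by joining $u$ and $v$ if $uv\in E(G)$, or if $u,v$ are the only selected neighbours of some child. A child accounts for at most one edge, so $G$ contains a subdivision of $H'$. Thus Fact A applies to $H'$.

Children have fewer than $h$ neighbours, so each edge of $H$ appears in $H'$ with probability at least $h^{-2}(1-1/h)^{h-1}\ge1/(3h^2)$. Taking expectations gives
$$\frac{|E(H)|}{3h^2}\le c_0h^2\cdot\frac{|A|}{h}.$$
Hence some $a$ has degree at most $6c_0h^3$ in $H$, and $|X_a|\le h+6c_0h^3\le t$. ∎

**Proposition 4.** *There is a canonical polynomial-time algorithm that, given $(G_Z,Z)$ for a piece $Z$, does one of the following.*

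* *It correctly reports that $G$ contains a $K_h$-subdivision.*
* *It returns a core $A$ of $Z$ that has a seed, such that $A\subseteq\operatorname{cl}_{G_Z}(X)$ for every seed $X$ of $A$.*

*Proof.* Neighbourhoods and closures are taken in $G_Z$. Start with $A=Z$ and repeat the following.

Compute the seeds of $A$ and their closures. If there is no seed, or if a component outside one of these closures has at least $h$ neighbours, report a subdivision. This is correct by Lemmas 3 and 2. If every closure contains $A$, return $A$. Otherwise replace $A$ by a smaller core, constructed as follows.

*Step 1: sides.* Consider each pair $(a,Y)$ in which $X_a$ is a seed and $Y$ is a component of $G_Z-\operatorname{cl}(X_a)$ that meets $A$. There is at least one such pair. By Lemma 2, $N(Y)$ is tight.

We have $a\notin N(Y)$. Otherwise, follow a path from $a$ through $Y$ to a vertex of $Y\cap A$. Its first vertex in $A$ after $a$ lies in $N_H(a)\subseteq X_a$, which is disjoint from $Y$, a contradiction.

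Let $W$ be the component of $G_Z-N(Y)$ containing $a$, and put $S=N(W)\subseteq N(Y)$. Let $W'$ be the component of $G_Z-S$ containing $Y$. Then $W$ and $W'$ are distinct components of $G_Z-S$, both meet $A$, and
$$N(W)=N(W')=S\quad\text{is tight.}$$
Call $W,W'$ opposite *sides*, and call $S$ their *cut*. At most one of the two sides meets the clique $N(Z)$, so at least one is contained in $Z$.

Among all sides contained in $Z$, over all pairs $(a,Y)$, let $\mathcal M$ be the family of inclusion-minimal ones. Let $\mathcal Y$ consist of $\mathcal M$ and the children of $A$. Every member of $\mathcal Y$ is a piece.

*Step 2: no $P\in\mathcal Y$ meets a cut.* Suppose that $s\in P\cap S$, where $S$ is the cut of opposite sides $W,W'$. First, $W\not\subseteq P$. If $P$ is a child, this holds because $W$ meets $A$. If $P\in\mathcal M$, it holds by minimality, since $s\in P\setminus W$.

The connected set $W\cup\{s\}$ therefore has vertices both inside and outside $P$. So $W$ contains a vertex of $N(P)$, and by symmetry so does $W'$. These two vertices are separated by $S$ in $G_Z$, and hence in $G$. Since $|S|<h$, this contradicts the tightness of $N(P)$.

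*Step 3: the smaller core.* Put
$$A'=A\setminus\bigcup\mathcal M=Z\setminus\bigcup\mathcal Y.$$
Sides meet $A$, so $A'\subsetneq A$.

By Step 2, each $P\in\mathcal Y$ avoids $N(M)$ for every $M\in\mathcal M$. Being connected, $P$ is either contained in $M$ or disjoint from $M\cup N(M)$. Distinct children are disjoint and nonadjacent. Hence the components of $G[Z\setminus A']$ are the maximal members of $\mathcal Y$, and these are pieces.

If $A'$ were empty, the connected set $Z$ would belong to $\mathcal Y$. But $Z$ is not a child, since $A\ne\emptyset$. Nor is it a side, since its opposite side would lie outside $Z\cup N(Z)=V(G_Z)$. So $A'$ is a core.

There are at most $|Z|$ iterations. Each takes polynomial time and makes no arbitrary choice. Tightness is used only in the analysis, so the algorithm looks only at $(G_Z,Z)$. ∎

## 5. The isomorphism test

It remains to run a dynamic program over the cores. All objects below have size polynomial in $n$, and *efficiently* means in time $n^{O((\log h)^c)}$. Since $\log t=O(\log h)$, we can afford polynomially many calls to Facts B and C. We use freely that passing to an induced action, for example on a subset or on a family of subsets, takes $t$-cosets to $t$-cosets.

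### 5.1 Two consequences of Fact B

Let $\Phi$ be a $t$-coset from $\Omega$ to $\Omega'$. Suppose we are given:

* disjoint *fibres* $L_p$ with $1\le|L_p|\le t$, for $p\in\Omega\sqcup\Omega'$;
* cosets $J(p,q)$ from $L_p$ to $L_q$, for all $p,q\in\Omega\sqcup\Omega'$, which together contain the identity maps and are closed under composition and inverses.

A *lift* of $f\in\Phi$ is a bijection $\bigcup_{p\in\Omega}L_p\to\bigcup_{q\in\Omega'}L_q$ whose restriction to each $L_p$ belongs to $J(p,f(p))$.

**Lemma 5.** *The lifts of the members of $\Phi$ form a $t$-coset, which can be computed efficiently.*

*Proof.* The relation $J(p,q)\ne\emptyset$ is an equivalence relation, and $f$ has a lift exactly when it respects each class. Keep only these maps, using Fact B once per class. Suppose the result $f\Gamma$ is nonempty.

The lifts of the members of $\Gamma$, defined in the same way, form a group $\widetilde\Gamma$. It maps onto $\Gamma$ with kernel $\prod_{p\in\Omega}J(p,p)$, so it lies in $\widehat\Gamma_t$. It is generated by the groups $J(p,p)$ and one lift of each generator of $\Gamma$. The answer is $\tilde f\,\widetilde\Gamma$ for any lift $\tilde f$ of $f$. ∎

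**Lemma 6.** *Let $F,F'$ be graphs on at most $n$ vertices, and let $B\subseteq\operatorname{cl}_F(X)$ and $B'\subseteq\operatorname{cl}_{F'}(X')$. One can efficiently compute a $t$-coset from $B$ to $B'$ that contains $\varphi|_B$ for every isomorphism $\varphi:F\to F'$ with $\varphi(X)=X'$ and $\varphi(B)=B'$.*

*Proof.* Let $\mathcal P_i,\mathcal P_i'$ be the two partitions after $i$ rounds. Every such $\varphi$ induces a bijection $\mathcal P_i\to\mathcal P'_i$. We compute a $t$-coset $\Phi_i$ containing all these bijections. For $i=0$ there is at most one candidate.

Given $\Phi_i$, encode the signature of a vertex $v$ with cell $C_v$ as the set
$$\{(C_v,*)\}\cup\{(C,|N(v)\cap C|):C\in\mathcal P_i\}\ \subseteq\ \mathcal P_i\times\{*,0,\dots,n\},$$
and let $\Phi_i$ act on first coordinates. By Fact B, keep the maps that send the family of signatures in $F$ onto the family in $F'$. They induce a $t$-coset between the two sets of signature classes.

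Each signature class consists of at most $t$ cells of the next partition. Take these cells as its fibre, allow all bijections between fibres, and obtain $\Phi_{i+1}$ from Lemma 5.

Finally, use Fact B to keep the maps in $\Phi_n$ that send the singleton cells in $B$ onto those in $B'$, and restrict them to these cells. ∎

### 5.2 Proof of Theorem 1

**Decomposition.** Apply Proposition 4 to every component of $G_1$ and $G_2$, and recursively to the children of every core it returns. If it reports a subdivision in $G_1$, so do we. If it reports one only in $G_2$, the graphs are not isomorphic, because the procedure is canonical.

Otherwise, call the pieces to which it was applied *nodes*. A node $Z$ has a core $A_Z$ and a *bag* $B_Z=A_Z\cup N(Z)$. The bag lies in the closure of every seed of $A_Z$. The cores are nonempty and disjoint, so there are at most $2n$ nodes.

Group the children of $A_Z$ by their neighbourhoods, and call the union $U$ of each group a *bundle* of $Z$. The sets $N(U)$ are distinct subsets of $B_Z$ with $1\le|N(U)|<h$. Define $G_U$ in the same way as for pieces.

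For nodes or bundles $U,U'$, an *isomorphism $U\to U'$* is a colour-preserving isomorphism $G_U\to G_{U'}$ that maps $U$ onto $U'$. Let $I(U,U')$ be the coset of restrictions of these isomorphisms to $N(U)$. When $N(U)=\emptyset$, it consists of the empty map if there is an isomorphism, and is empty otherwise.

We compute $I(Z,Z')$ for all pairs of nodes, from either graph, in order of increasing $\max(|Z|,|Z'|)$. This tells us which components are isomorphic, and so decides whether $G_1\cong G_2$. Fix $Z,Z'$, and write $B=B_Z$ and $B'=B_{Z'}$.

**Comparing bundles.** Let $U,U'$ be any two bundles of $Z$ or $Z'$. If $|N(U)|\ne|N(U')|$, then $I(U,U')$ is empty. In general, $f\in I(U,U')$ exactly when the children $Y\subseteq U$ can be matched bijectively with the children $Y'\subseteq U'$ so that $f\in I(Y,Y')$ for each matched pair.

The cosets $I$ between children are already known, so we can sort the children into isomorphism classes. In each class choose a representative $R$ and a bijection $\lambda_R:N(R)\to\{1,\dots,|N(R)|\}$. For $Y$ in that class put $\Lambda_Y=\lambda_R\circ I(Y,R)$. If $Y,Y'$ are in the same class, then
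$$f\in I(Y,Y')\iff\Lambda_Y\circ f^{-1}=\Lambda_{Y'}.$$
Let $\mathcal L=\{\Lambda_Y:Y\subseteq U\}$. Colour each $\Lambda\in\mathcal L$ by the multiset of classes of the children $Y\subseteq U$ with $\Lambda_Y=\Lambda$. Define $\mathcal L'$ likewise. Fact C now returns exactly $I(U,U')$.

**Comparing bags.** Every edge of $G_Z$ either lies inside $B$ or has an end in exactly one bundle. Hence a bijection $f:B\to B'$ extends to an isomorphism $Z\to Z'$ if and only if the following three conditions hold.

1. $f$ is a colour-preserving isomorphism $G_Z[B]\to G_{Z'}[B']$ with $f(N(Z))=N(Z')$.
2. $f$ maps the family of bundle neighbourhoods of $Z$ onto that of $Z'$. It then induces a bijection $U\mapsto U^f$ between the bundles.
3. $f|_{N(U)}\in I(U,U^f)$ for every bundle $U$ of $Z$.

Fix one seed $X$ of $A_Z$. Since cores are canonical, every isomorphism $Z\to Z'$ maps $B$ onto $B'$ and maps $X$ onto one of the at most $n$ seeds $X'$ of $A_{Z'}$. For each $X'$ we do the following.

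Apply Lemma 6 to $G_Z$ and $G_{Z'}$ to get a $t$-coset from $B$ to $B'$. By Fact B, keep the maps that satisfy conditions 1 and 2. Let them act on both the bag vertices and the bundles.

Now apply Lemma 5 with fibres $L_v=\{v\}$ for bag vertices and $L_U=\{U\}\times N(U)$ for bundles. Between two vertices allow the unique map. Between two bundles allow $I(U,U')$, acting on second coordinates. Between a vertex and a bundle allow nothing. A lift of $f$ then has the form
$$v\mapsto f(v),\qquad (U,v)\mapsto(U^f,g_U(v)),\qquad\text{where } g_U\in I(U,U^f).$$

By Fact B, keep the lifts that map the family of all pairs $\{v,(U,v)\}$ with $v\in N(U)$ onto the corresponding family for $Z'$. These are the lifts with $g_U=f|_{N(U)}$ for all $U$. So the maps $f$ that survive are exactly those that also satisfy condition 3. Restrict them to $N(Z)$.

The union of the resulting cosets over all $X'$ is $I(Z,Z')$. This union is itself a coset. So if the nonempty parts are $f_1\Gamma_1,\dots,f_r\Gamma_r$ with $r\ge1$, it equals $f_1\langle\Gamma_i,\ f_1^{-1}f_i: 1\le i\le r\rangle$.

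**Running time.** The decomposition takes polynomial time. There are $O(n^2)$ pairs of nodes, and each needs polynomially many calls to Facts B and C on inputs of polynomial size. The total time is $n^{O((\log h)^c)}$. ∎

## 6. Automorphism groups

The same decomposition gives the structure theorem [16, Theorem 1.3] for connected graphs, with $O(h^3)$ in place of $O(h^5)$.

**Corollary 7.** *A connected graph $G$ with no $K_h$-subdivision has a canonical tree decomposition of adhesion less than $h$, computable in polynomial time, with the following property. Every bag $B$ contains a vertex $a$ such that the stabiliser $\operatorname{Aut}(G)_a$ preserves $B$ and induces on it a group in $\widehat\Gamma_t$, where $t=7c_0h^3$.*

*Proof.* Take the tree of nodes with the bags $B_Z$. The children $Y$ of $A_Z$ are the components of $G_Z-B_Z$, and $B_Y\cap B_Z=N(Y)$. So this is a tree decomposition of adhesion less than $h$.

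Choose $a\in A_Z$ such that $X_a$ is a seed. The node $Z$ is the only one whose core contains $a$. Hence an automorphism fixing $a$ preserves $Z$, $B_Z$ and $X_a$. By Lemma 6, the restrictions of these automorphisms to $B_Z$ lie in a $t$-coset. That coset contains the identity, so it is a group in $\widehat\Gamma_t$. ∎
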